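# A Nonperturbative Theory of the Hybridization Node in Anisotropic Semiconductors of Heavy Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the Coulomb interaction $U$ between $f$-electrons, however weak or strong, removes the zero-energy states which a hybridization node leaves in a heavy-fermion semiconductor. We treat three-dimensional symmetric periodic Anderson models at half filling, with conduction hopping between adjacent layers and any finite-range hybridization within a layer. Two inequalities are proved at all temperatures. First, the real part of the $f$-electron self-energy never has the sign of the conduction energy. Second, for $U\neq0$ the $f$-electron Green function is at most of order $U^{-2}/|\cos k_z|$ times a power of $\ln(1/|U\omega|)$. This holds even on the nodal line, where the free Green function is $1/i\omega$. The nodal contribution to the residual density of states therefore vanishes for every $U\ne0$, whereas it is finite in the theory of Ikeda and Miyake and independent of $U$ in dynamical mean-field theory. If quasiparticles exist, they form type-I Dirac points without Fermi pockets.

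KEYWORDS: heavy fermion, Kondo insulator, hybridization node, periodic Anderson model, reflection positivity, CeNiSn

## §1. Introduction

In several rare-earth compounds the local moments seen at high temperature give way, on cooling, to a state with a narrow gap [1]. Theories of these "Kondo insulators" fall into two groups. The Gutzwiller, slave-boson and dynamical mean-field theories describe the quasiparticle bands in detail, but neglect the $\mathbf k$-dependence of the self-energy. Exact theories show, for example, that the half-filled symmetric periodic Anderson model has a singlet ground state [2], and they compare its charge and spin gaps [3]. They say little about individual wave vectors.

The missing information matters most for CeNiSn, whose gap is incomplete [4]. Following a suggestion of Kagan, Kikoin and Prokof'ev [5], Ikeda and Miyake [6] explained the pseudogap by a hybridization which vanishes on a crystal axis. They obtained a finite density of states (DOS) at the Fermi level. They also argued that a $\mathbf k$-dependence of the self-energy $\Sigma_f(\mathbf k,0)$ must in general create a small semimetallic Fermi surface. Nodal hybridization was later studied in mean-field theory [7, 8], and a topological origin of the nodes has been identified [9]. Yamada and Ōno [10] applied dynamical mean-field theory (DMFT) and found that the residual $f$-electron DOS is not changed by $U$.

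This residual DOS arises because the $f$-level lies exactly at the Fermi energy along the whole nodal line. Its fate thus depends on the size and sign of the dispersion generated by $U$, which a local approximation cannot determine.

In this paper we settle the question, at every $U$, for a class of lattice models with this nodal line. The generated dispersion is always inverted relative to the conduction band, and the flat line never survives. The main step is an exact identity which expresses an $f$-operator through conduction operators of the same layer, with a coefficient $1/U$. It allows a bound on conduction electrons to be transferred to $f$-electrons even where the hybridization vanishes.

The closest result known to us is that of Medeiros-Silva *et al.* [11], who found in a Dirac nodal-line model that the second-order self-energy reconstructs the nodal line. A bare $f$-hopping of either sign was studied numerically in ref. 12. Among our tools, reflection positivity of half-filled fermions is due to Lieb [13] (see also ref. 14), and the spectral representation it implies is standard [15]. The Fock space of §2.3 is a version of the fermionic transfer-matrix construction [16]. Generating interior operators by commutators of boundary operators is familiar in quantum control [17]. To our knowledge, the resulting inequalities for the Anderson lattice are new.

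The model and the inequalities are stated in §2.1 and §2.2, and proved in §2.3–§2.6. In §3 we discuss the spectral weight (§3.1), the residual DOS (§3.2), the quasiparticle bands (§3.3), thermal properties (§3.4) and impurity scattering (§3.5).

## §2. Theory

### 2.1 Hamiltonian

We consider $L$ layers, labeled by $l$, each containing $N$ sites $x$ of a two-dimensional lattice. Boundary conditions are periodic, with $L\equiv2 \pmod 4$ and $L\geq6$. We write $\mathbf k=(p,k_z)$, where $p$ is the wave vector in the layer. The Hamiltonian is

$$H=H_c+H_f+H_{c-f},\tag{2.1}$$

$$H_c=-\sum_{pl\sigma}t(p)\,(c^\dagger_{p,l+1,\sigma}c_{pl\sigma}+{\rm h.c.}),\tag{2.2a}$$

$$H_f=U\sum_{xl}\left(n^f_{xl\uparrow}-\tfrac12\right)\left(n^f_{xl\downarrow}-\tfrac12\right),\tag{2.2b}$$

$$H_{c-f}=\sum_{xyl\sigma}(V^\sigma_{x-y}\,c^\dagger_{xl\sigma}f_{yl\sigma}+{\rm h.c.}).\tag{2.2c}$$

The chemical potential is zero, which corresponds to half filling.

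The conduction band is $\xi_{\mathbf k}=-2t(p)\cos k_z$. Here $t(p)$ is any positive trigonometric polynomial, and its minimum is the unit of energy. The amplitudes $V^\sigma_x$ are arbitrary complex numbers of finite range, not all zero for either spin. The width of a layer exceeds four times this range.

We put $V_\sigma(p)=\sum_xV^\sigma_xe^{-ip\cdot x}$. An example is

$$V_\uparrow(p)=V_0(\sin p_x+i\sin p_y),\qquad V_\downarrow(p)=V_\uparrow(-p)^*.\tag{2.3}$$

Near the $k_z$-axis this has the leading form, proportional to $p_x\pm ip_y$, of the hybridization of the doublet $|5/2,\pm3/2\rangle$ used in ref. 6.

### 2.2 Green Function and Main Inequalities

We fix $p$, $\sigma$ and a fermionic Matsubara frequency $\omega$, and usually omit them. With $\psi_l=(c_{pl\sigma},f_{pl\sigma})$ and $A(\tau)=e^{\tau H}Ae^{-\tau H}$, we define the $2\times2$ matrix

$$G_{ab}(l-l')=-\int_0^\beta d\tau\,e^{i\omega\tau}\langle\psi_{a,l}(\tau)\psi^\dagger_{b,l'}\rangle .\tag{2.4}$$

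Mirror symmetry gives $G(-j)=G(j)$. The Lehmann representation and the Schwarz inequality give, for any operators $A$ and $B$,

$$|\langle A(\tau)B\rangle|\le\|A\|\|B\|\quad(0\le\tau\le\beta),\qquad
\left|\int_0^\beta d\tau\,e^{i\omega\tau}\langle A(\tau)B\rangle\right|\le\frac{2\|A\|\|B\|}{|\omega|}.\tag{2.5}$$

We let $L\to\infty$, along a subsequence if necessary. By eq. (2.5) and Parseval's identity, $G(j)$ is square summable. Its Fourier transform is denoted by $G(\mathbf k,i\omega)$, and the $ff$ element by $G_f$.

The equation of motion of $c$ is linear, so that

$$G(\mathbf k,i\omega)^{-1}=\begin{pmatrix}i\omega-\xi_{\mathbf k}&-V(p)\\-V(p)^*&i\omega-\Sigma_f(\mathbf k,i\omega)\end{pmatrix}.\tag{2.6}$$

This defines the exact self-energy. The inverse exists because Jensen's inequality, applied to the second spectral moment, gives $-{\rm Im}\,G_f/\omega\ge(\omega^2+|V|^2+U^2/4)^{-1}$.

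The following statements hold for all $\beta$, $N$, $p$, $\omega$ and $\cos k_z\ne0$.

**(I)** *For every $U$,*

$$\xi_{\mathbf k}\,{\rm Re}\,\Sigma_f(\mathbf k,i\omega)\le0 .\tag{2.7}$$

*At fixed $p$, the quantity $\xi_{\mathbf k}\,{\rm Re}\,G_f(\mathbf k,i\omega)$ is a non-negative, non-decreasing function of $|\xi_{\mathbf k}|$.*

**(II)** *For any $U_0>0$ there is a constant $C$, depending only on $U_0$ and on the amplitudes $t$ and $V$, such that for $0<|U|\le U_0$*

$$|G_f(j)|\le\Lambda(\omega)\equiv\frac{C}{U^2}\left[\ln\left(2+\frac1{|U\omega|}\right)\right]^{22}\qquad(j=0,1),\tag{2.8}$$

$$|G_f(\mathbf k,i\omega)|\le\frac{3\Lambda(\omega)}{|\cos k_z|}.\tag{2.9}$$

For comparison, at $U=0$ one has $G_f=1/i\omega$ wherever $V(p)=0$. Below, $C$ denotes various constants with the dependence stated in (II).

### 2.3 Reflection Positivity

We define an antilinear automorphism $\theta$, which preserves adjoints and the order of products, by

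$$\theta(c_{xl\sigma})=i(-1)^l\,c^\dagger_{x,1-l,\sigma},\qquad\theta(f_{xl\sigma})=-i(-1)^l\,f^\dagger_{x,1-l,\sigma}.\tag{2.10}$$

Substitution shows that $\theta^2=1$ and $\theta(H)=H$. The opposite signs for $c$ and $f$ are required by $H_{c-f}$, and they are the origin of the inverted dispersion.

Let $H_+$ contain the terms within the layers $1\le l\le L/2$. We have $i\theta(c_1)c_1=c_0^\dagger c_1$ and $i\theta(c_1^\dagger)c_1^\dagger=c_1^\dagger c_0$. The analogous relations hold at $l=L/2$, since $L/2$ is odd. Hence

$$H=H_++\theta(H_+)-i\sum_\nu\theta(b_\nu)b_\nu .\tag{2.11}$$

The $b_\nu$ run over $c_{xl\sigma}$, $\sqrt{t(p)-1}\,c_{pl\sigma}$ and their adjoints, for $l=1$ and $l=L/2$.

By a *polynomial* we mean a linear combination of formal products of fermion fields at various imaginary times, to be time-ordered inside $\langle T\cdots\rangle$. Fields anticommute under $T$ and are antiperiodic in $\tau$. The map $\theta$ acts on each factor and leaves its time unchanged. Since ${\rm Tr}\,\theta(A)=({\rm Tr}A)^*$, we have $\langle T\theta(A)\rangle=\langle TA\rangle^*$.

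For a polynomial $B$ in the half $1\le l\le L/2$, define

$$\Psi_B^{(n)}(s_1,\dots,s_n)=\left(\frac{Z_0}{n!\,Z}\right)^{1/2}\langle T\,b(s_n)\cdots b(s_1)B\rangle_+ .\tag{2.12}$$

Here $s=(\nu,\tau)$, the average and the time evolution refer to $H_+$, and $Z_0$ is the partition function of the two decoupled halves. These functions are antisymmetric, and Hölder's inequality makes their squared norms summable over $n$. They form a vector $\Psi_B$ in the fermionic Fock space over the variable $s$.

Let $A$ and $B$ have the same fermion parity $q\in\{0,1\}$. We expand $\langle T\theta(A)B\rangle$ in the last term of eq. (2.11). At order $n$, collecting the reflected factors on the left produces the phase $i^n(-1)^{n(n-1)/2+nq}$. The average then factorizes into two complex-conjugate halves, and it vanishes unless $n+q$ is even. In that case the phase multiplied by $i^q$ equals $i^{(n+q)^2}=1$. Therefore

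$$i^q\langle T\theta(A)B\rangle=(\Psi_A,\Psi_B),\qquad\|\Psi_1\|=1.\tag{2.13}$$

Next let $b(h)=\int ds\,h(s)b(s)$. Equation (2.12) shows that

$$\Psi^{(n)}_{b(h)B}(s_1,\dots,s_n)=\sqrt{n+1}\int ds\,h(s)\,\Psi_B^{(n+1)}(s,s_1,\dots,s_n).$$

Thus multiplication by $b(h)$ acts as an annihilation operator, whose norm is $\|h\|_2$. A polynomial $B$ in such smeared fields is represented by a bounded operator $\hat B$, with $\Psi_B=\hat B\Psi_1$. For two such polynomials,

$$|\langle T\theta(A)B\rangle|\le\|\hat A\|\,\|\hat B\|.\tag{2.14}$$

The choice $A=1$ is allowed. This bound applies to the conduction fields of layer 1, but not directly to the $f$-fields.

### 2.4 Sign of the Self-Energy

Let $S={\rm diag}(1,-1)$. For a vector $\chi\in\mathbb C^2$, put

$$g(j)=\chi^\dagger G(j)S\chi,\qquad A_l=\beta^{-1/2}\int_0^\beta d\tau\,e^{i\omega\tau}\sum_a\chi_a^*\psi_{a,l}(\tau).$$

Equations (2.4) and (2.10) give

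$$i\langle T\theta(A_l)A_{l'}\rangle=(-1)^{l-1}g(l+l'-1).\tag{2.15}$$

The left side is a Hermitian matrix in $l,l'$, because $\langle T\theta(A)\rangle=\langle TA\rangle^*$. Its elements $(1,0)$ and $(0,1)$ are $g(0)$ and $-g(0)$, so $g(0)$ is purely imaginary.

For $l,l'\ge1$ the matrix is positive semidefinite by eq. (2.13). Writing $g(j)=i^{j-1}m_{j-1}$, we find that the Hankel matrix $(m_{j+j'})_{j,j'\ge0}$ is positive semidefinite. Its entries are bounded. Hamburger's moment theorem then gives $m_j=\int_{-1}^1\lambda^j\,d\mu(\lambda)$ with a positive measure $\mu$.

We sum the Fourier series by Abel's method. With $u=2\cos k_z\neq0$, the result is

$$g(k_z)-g(j=0)=\int d\mu(\lambda)\,\frac{u-2i\lambda}{1-\lambda^2-i\lambda u},\tag{2.16}$$

$${\rm Re}\,g(k_z)=u\int d\mu(\lambda)\,\frac{1+\lambda^2}{(1-\lambda^2)^2+\lambda^2u^2}.\tag{2.17}$$

Since $\xi_{\mathbf k}=-t(p)u$, we have $\xi_{\mathbf k}\,{\rm Re}\,g(k_z)\le0$ for every $\chi$.

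At a given $\mathbf k$, choose $\chi=SG(\mathbf k,i\omega)^{-1}e_f$, where $e_f=(0,1)^T$. Then $g(k_z)=\chi^\dagger e_f=i\omega+\Sigma_f^*$, which proves eq. (2.7).

For $\chi=e_f$ we have $g=-G_f$. Equation (2.17) shows that $u\,{\rm Re}\,g$ is non-negative and non-decreasing in $|u|$. This completes the proof of (I).

For $|u|\le2$, the denominator in eq. (2.17) is at least $u^2(1+\lambda^2)^2/4$. The integrand of eq. (2.16) therefore has modulus at most $4/|u|$. Since $m_0=|G_f(j=1)|$ for $\chi=e_f$, we obtain

$$|G_f(\mathbf k,i\omega)|\le|G_f(j=0)|+\frac{2\,|G_f(j=1)|}{|\cos k_z|}.\tag{2.18}$$

Thus eq. (2.9) follows from eq. (2.8), which we prove in the next two subsections.

### 2.5 The $f$-Electron in Terms of Conduction Electrons

In this subsection all operators with a site index belong to layer 1. We write $A'=[H,A]$ and $\bar\sigma=-\sigma$. The equations of motion are

$$c'_{x\sigma}=\ell_{x\sigma}-\sum_yV^\sigma_{x-y}f_{y\sigma},\qquad
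c''_{x\sigma}=\tilde\ell_{x\sigma}+U\sum_yV^\sigma_{x-y}\left(n^f_{y\bar\sigma}-\tfrac12\right)f_{y\sigma},\tag{2.19}$$

where $\ell$ is linear in $c$, and $\tilde\ell$ is linear in $c$ and $f$. It follows that

$$\{c''_{x\bar\sigma},(c^\dagger_{x'\bar\sigma})'\}={\rm const}+U\sum_yV^{\bar\sigma}_{x-y}\,(V^{\bar\sigma}_{x'-y})^*\,n^f_{y\sigma}.$$

Let $a$ and $a'$ be the lexicographically largest and smallest vectors in the support of $V^{\bar\sigma}$. For $x=y+a$ and $x'=y+a'$, only the site $y$ contributes to the sum. Let $a''$ be any vector in the support of $V^\sigma$. One more commutator gives

$$f_{y\sigma}=\frac1{U\kappa}\Big[\{c''_{y+a,\bar\sigma},(c^\dagger_{y+a',\bar\sigma})'\},\,c'_{y+a'',\sigma}\Big],\qquad\kappa=V^{\bar\sigma}_a(V^{\bar\sigma}_{a'})^*V^\sigma_{a''}\ne0.\tag{2.20}$$

This is the identity announced in §1. The right side consists of four terms. Each is a derivative of total order four, taken at $\tau_1=\tau_2=\tau_3=0$, of a product $c^\#(\tau_1)c^\#(\tau_2)c^\#(\tau_3)$, where $c^\#$ is $c$ or $c^\dagger$. The adjoint identity has the same form.

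To use eq. (2.14), we must replace these derivatives by smeared fields, with controlled error and cost.

*(a) Taylor expansion.* Each term of $H$ is even and acts on at most two orbitals, an orbital being the $c$ or $f$ state of a site with both spins. Let $J\ge1$ bound the total norm of the terms acting on any one orbital, for $|U|\le U_0$.

After $r-1$ commutations with $H$, each term arising from $c^\#$ involves at most $r$ orbitals. The next commutation thus costs a factor of at most $2Jr$. The $r$-fold commutator therefore has norm at most $r!(2J)^r$, as in ref. 18.

Put $\epsilon=1/(4J)$. For $0\le\tau_i\le\epsilon$, the part of total degree $r$ in the Taylor series of a triple product has norm at most $(r+1)^22^{-r}$. It is odd and is supported within a distance $C(r+1)$ of $y$.

*(b) Derivatives from averages.* We use Markov's inequality in the following form [19]. A real polynomial $P$ of degree at most $n$, on a convex body of minimal width $w$, satisfies $\max|\nabla P|\le(4n^2/w)\max|P|$. On the simplex $\Delta=\{\epsilon\ge\tau_1\ge\tau_2\ge\tau_3\ge0\}$ we write this factor as $C_1n^2$, and we take $n\ge4$.

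Divide $[0,\epsilon]$ into $\lceil10\,C_1\epsilon n^2\rceil$ consecutive intervals $I_i$ of equal length $d$. A *cell* is a cube $Q=I_{i_1}\times I_{i_2}\times I_{i_3}$ with $i_1>i_2>i_3$. The three indices of any point of $\Delta$ can be made strictly decreasing by shifts of at most 2, 1 and 2. Hence the point lies within $5d$ of all points of some cell.

Since $5dC_1n^2\le1/2$, we get $\max_\Delta|P|\le2\max_Q|\bar P_Q|$, where $\bar P_Q$ is the average over $Q$. Four more applications of Markov's inequality bound any fourth derivative by $2(C_1n^2)^4\max_Q|\bar P_Q|$. By the Hahn–Banach theorem, for each such derivative $\partial^4$ there are weights $w_Q$ with

$$\partial^4P(0)=\sum_Qw_Q\bar P_Q\quad(\deg P\le n),\qquad\sum_Q|w_Q|\le Cn^8.\tag{2.21}$$

By linearity the identity also holds for operator-valued polynomials.

*(c) The approximant.* Replacing each derivative in eq. (2.20) by the weighted sum in eq. (2.21), we obtain

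$$X_y=\sum_i w_i\,\bar c^{\#}_{i1}\bar c^{\#}_{i2}\bar c^{\#}_{i3},\qquad W\equiv\sum_i|w_i|\le\frac{Cn^8}{|U|}.\tag{2.22}$$

Each $\bar c^\#$ is an average of $c^\#(\tau)$ over one interval of length $d\ge1/(Cn^2)$. In every term the intervals are disjoint and in decreasing order, so the product is already time-ordered.

The error $R_y=X_y-f_{y\sigma}$ contains only Taylor terms of degree $r>n$. The term of degree $r$ has norm at most $W(r+1)^22^{-r}$.

We need the error at fixed $p$. For a sum $A=\sum_ia_iA_i$ of odd operators,

$$\|A\|^2\le\|\{A,A^\dagger\}\|\le\sum_{ii'}|a_ia_{i'}|\,\|\{A_i,A_{i'}^\dagger\}\|,\tag{2.23}$$

and only pairs with overlapping supports contribute. At degree $r$, a given $y$ overlaps with at most $Cr^2$ others. Hence $R_p=N^{-1/2}\sum_ye^{-ip\cdot y}R_y$ obeys

$$\|R_p\|\le CW\sum_{r>n}r^32^{-r}\le\delta\equiv\frac{C\,2^{-n/2}}{|U|},\tag{2.24}$$

uniformly in $N$ and $L$.

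### 2.6 Bound on the Green Function

For $|\omega|>1$, eq. (2.8) follows from eq. (2.5). We therefore take $|\omega|\le1$, so that $\beta\ge\pi>2\epsilon$. We choose the smallest $n\ge4$ for which $\delta\le|\omega|$. Then

$$n\le C\ln\left(2+\frac1{|U\omega|}\right).$$

Let $\mathcal X_y(\tau)$ be the expression (2.22), regarded as a polynomial, with all times shifted by $\tau$. Each averaged field has Fock norm $d^{-1/2}$, so

$$\|\hat{\mathcal X}_y(\tau)\|\le\mathcal B\equiv Wd^{-3/2}\le\frac{Cn^{11}}{|U|}.$$

In the Fock space, $\hat{\mathcal X}_y(\tau)$ is odd. It involves only the sites $y+a$, $y+a'$, $y+a''$ and the times $[\tau,\tau+\epsilon]$ modulo $\beta$. It can overlap with $\hat{\mathcal X}_{y'}(\tau')$ for at most seven values of $y'$, and for a set of $\tau'$ of length $2\epsilon$.

Let $\mathcal X_p$ be the Fourier transform in $y$, and put $\Phi=\beta^{-1/2}\int_0^\beta d\tau\,e^{i\omega\tau}\mathcal X_p(\tau)$. Applying eq. (2.23) in the Fock space gives

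$$\|\hat{\mathcal X}_p(\tau)\|^2\le14\,\mathcal B^2,\qquad\|\hat\Phi\|^2\le28\,\epsilon\,\mathcal B^2.\tag{2.25}$$

Neither bound contains $\beta$ or $N$.

We also need an approximant $Y_p$ of the creation operator in $G_f(j)$:

- For $j=0$ it is built from the adjoint of eq. (2.20), and it obeys the same estimates.
- For $j=1$ we take $Y_p=-i\theta(X_p)$, which approximates $f^\dagger_{p0\sigma}$ within $\delta$.

Let $\mathcal Y_p(\tau)$ be the corresponding polynomial, and put

$$F(\tau)=\langle T\mathcal X_p(\tau)\mathcal Y_p(0)\rangle,\qquad\Phi'=\beta^{-1/2}\int_0^\beta d\tau\,e^{-i\omega\tau}\mathcal Y_p(\tau).$$

Time-translation invariance gives $\int_0^\beta d\tau\,e^{i\omega\tau}F(\tau)=\langle T\Phi\Phi'\rangle$. For $j=1$ we have $\Phi'=-i\theta(\Phi)$ and apply eq. (2.14) directly. For $j=0$ we apply it with $A=1$. In both cases, eq. (2.25) gives

$$|F(\tau)|\le14\,\mathcal B^2,\qquad\left|\int_0^\beta d\tau\,e^{i\omega\tau}F(\tau)\right|\le28\,\epsilon\,\mathcal B^2 .$$

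For $\epsilon\le\tau\le\beta-\epsilon$ the two time windows do not overlap, and $F(\tau)=\langle X_p(\tau)Y_p\rangle$. Subtracting the two end intervals, we find

$$\left|\int_\epsilon^{\beta-\epsilon}d\tau\,e^{i\omega\tau}\langle X_p(\tau)Y_p\rangle\right|\le56\,\epsilon\,\mathcal B^2.\tag{2.26}$$

We now replace $X_p$ and $Y_p$ by the true $f$-operators. Since $\|X_p\|\le1+\delta\le2$, eq. (2.5) bounds the change by $3\delta(2/|\omega|+2\epsilon)$. Restoring the end intervals in the $f$-electron Green function adds at most $2\epsilon$. Using $\delta\le|\omega|\le1$ and $\epsilon\le1/4$, we arrive at

$$|G_f(j)|\le14\,\mathcal B^2+8\le\frac{Cn^{22}}{U^2}\qquad(j=0,1).\tag{2.27}$$

This holds for every admissible $L$. It proves eq. (2.8), and hence (II).

## §3. Physical Properties

The constants above do not depend on $\beta$ or $N$, and eq. (2.7) came from an inequality linear in $G$. Thus (I) and (II) persist, for almost all $\mathbf k$, in any limit $\beta,N\to\infty$. We work in such a limit from now on.

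The results of §3.1 and §3.2 require no assumption about the nature of the ground state. The later subsections use the quasiparticle picture.

### 3.1 Spectral Weight at the Fermi Level

Let $A_f(\mathbf k,E)$ be the spectral function. Since $\eta/(\eta^2+E^2)\ge1/(2\eta)$ for $|E|\le\eta$, eq. (2.9) gives

$$\int_{-\eta}^{\eta}dE\,A_f(\mathbf k,E)\le\frac{6\eta\,\Lambda(\eta)}{|\cos k_z|}.\tag{3.1}$$

At $U=0$ the left side equals 1 on a nodal line. For $U\ne0$ it tends to zero, as $\eta$ times a power of $\ln(1/\eta)$.

Outside the planes $\cos k_z=0$, there can thus be no quasiparticle pole at the Fermi level, however small its weight. A divergence $A_f\sim|E|^{-s}$ with $s>0$ is excluded as well. This rules out the flat line, and it also rules out Fermi pockets replacing it.

For small $U$ and fixed $k_z$, eq. (3.1) shows that at least half of the weight lies beyond an energy of order $U^2/|\ln|U||^{22}$. Up to the logarithm, this is the order at which the perturbative self-energy begins.

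### 3.2 Residual Density of States

Let $K$ be a simple zero of $V(p)$, and let $v^2$ be the modulus of the Jacobian of $({\rm Re}V,{\rm Im}V)$ there. For eq. (2.3), $v^2=V_0^2$. Let $D_\rho$ be the tube around the line $p=K$ in which $|V(p)|<\rho$. Its contribution to the DOS per spin at the Fermi level, with resolution $\eta$, is

$$N_f(\eta,\rho)=-\frac1\pi\int_{D_\rho}\frac{d^3k}{(2\pi)^3}\,{\rm Im}\,G_f(\mathbf k,i\eta).\tag{3.2}$$

We take $\rho=\eta^{1/4}$ and let $\eta\to0$.

At $U=0$, with $b=|V|^2+\eta^2$,

$$-{\rm Im}\,G_f=\frac{\eta(\xi^2+b)}{b^2+\eta^2\xi^2}.$$

In the shrinking tube, $d^2p$ may be replaced by $(\pi/v^2)\,db$. The integral over $b$ tends to $\pi|\xi|/2$, and the average of $|\xi|$ along the line is $4t(K)/\pi$. The same formula shows that the region outside the tubes contributes nothing when all zeros are simple.

For $U\ne0$, the integral over $k_z$ in eq. (3.2) produces $G_f(j=0)$. Equation (2.8) then gives $N_f(\eta,\rho)\le C\rho^2\Lambda(\eta)$. We conclude that

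$$\lim_{\eta\to0}N_f(\eta,\eta^{1/4})=\begin{cases}N_0\equiv\dfrac{t(K)}{2\pi^2v^2}&(U=0),\\[2mm]0&(U\ne0).\end{cases}\tag{3.3}$$

The value $N_0$ is the lattice counterpart of the residual DOS of ref. 6. A local self-energy $(1-z^{-1})i\eta$ multiplies both $G_f$ and $v^2$ by $z$, and so leaves $N_0$ unchanged. This reproduces the DMFT result [10]. Equation (3.3) shows that, for the present models, that result fails at every $U\ne0$.

### 3.3 Quasiparticle Bands

We now adopt the quasiparticle hypothesis of ref. 6, but retain the $\mathbf k$-dependence. We assume that $G(\mathbf k,i\omega)$ is continuous in $\mathbf k$ for $\omega\ne0$, and that

$$\Sigma_f(\mathbf k,i\omega)=\Sigma_f(\mathbf k,0)+(1-z_{\mathbf k}^{-1})\,i\omega+o(\omega).\tag{3.4}$$

Here $z_{\mathbf k}>0$ is continuous, and $\Sigma_f(\mathbf k,0)$ is real and continuously differentiable.

By eq. (2.7), $\Sigma_f(\mathbf k,0)$ vanishes on the planes $\xi_{\mathbf k}=0$. The renormalized $f$-level therefore has the form

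$$\tilde E_f(\mathbf k)=z_{\mathbf k}\Sigma_f(\mathbf k,0)=-\alpha_{\mathbf k}\xi_{\mathbf k},\qquad\alpha_{\mathbf k}\ge0,\tag{3.5}$$

with continuous $\alpha_{\mathbf k}$.

For $U\ne0$, $\alpha_{\mathbf k}$ is strictly positive along every nodal line. Indeed, if it vanished at a point of the line with $\xi_{\mathbf k}\ne0$, we would have $G_f\sim z_{\mathbf k}/i\omega$ there, in contradiction with eq. (2.9). Moreover, $\xi_{\mathbf k}G_f(\mathbf k,0)=z_{\mathbf k}/\alpha_{\mathbf k}$ on the line, and by (I) this does not increase as $|\xi_{\mathbf k}|$ decreases. Hence $\alpha_{\mathbf k}$ stays positive at $\xi_{\mathbf k}=0$.

The two quasiparticle energies solve $(E-\xi_{\mathbf k})(E+\alpha_{\mathbf k}\xi_{\mathbf k})=z_{\mathbf k}|V|^2$. Their product is

$$E^+_{\mathbf k}E^-_{\mathbf k}=-\alpha_{\mathbf k}\xi_{\mathbf k}^2-z_{\mathbf k}|V(p)|^2.\tag{3.6}$$

This is negative except at the points $(K,\pm\pi/2)$. One band thus lies above the Fermi level and the other below it, and they touch only at those points. At a simple zero of $V$, the velocities along the line have opposite signs, so the cone is of type I in the terminology of ref. 20.

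Let $\alpha$ and $z$ be the values at the touching point, and put $v_z=2t(K)$. For small $E>0$, the surface of energy $E$ encloses the volume

$$\frac{\pi}{v_zzv^2}\int_{-E/\alpha}^{E}d\xi\,(E-\xi)(E+\alpha\xi)=\frac{\pi(1+\alpha)^3E^3}{6\alpha^2v_zzv^2}.$$

The case $E<0$ is identical. To leading order, the quasiparticle DOS per spin and per point is

$$\tilde N(E)=\frac{(1+\alpha)^3}{16\pi^2\alpha^2v_zzv^2}\,E^2 .\tag{3.7}$$

When $\alpha_{\mathbf k}\ll1$, the dispersion (3.5) is negligible above $E^*\sim\alpha\,t(K)$. The finite DOS of ref. 6 then reappears, as a plateau between $E^*$ and the hybridization gap.

### 3.4 Specific Heat and NMR Relaxation

Suppose that all zeros of $V$ are simple, and write the sum of eq. (3.7) over spins and points as $a_2E^2$. The free-quasiparticle formulas used in ref. 6 give, for $T\ll E^*$,

$$\gamma\simeq\frac{7\pi^4}{15}\,a_2T^2,\qquad\frac1{T_1}\propto\int dE\,\tilde N(E)^2\,{\rm sech}^2\frac{E}{2T}\propto T^5 .\tag{3.8}$$

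A constant $\gamma$ and the Korringa law therefore hold only in the plateau region above $E^*$.

### 3.5 Effect of Impurity Scattering

Here we use the self-consistent $t$-matrix approximation in the unitarity limit, as in refs. 6 and 21, and take $z$ constant. The result is not exact. At the Fermi level, the damping $\Gamma$ and the $f$-quasiparticle DOS per spin satisfy

$$\Gamma=\frac{n_{\rm imp}}{\pi\tilde N_f(0)},\qquad\tilde N_f(0)=\frac1\pi\int\frac{d^3k}{(2\pi)^3}\,\frac{\Gamma}{\Gamma^2+(\alpha_{\mathbf k}\xi_{\mathbf k}+z|V|^2/\xi_{\mathbf k})^2}.\tag{3.9}$$

Since $\alpha_{\mathbf k}>0$ on the nodal lines, the integral

$$I=\int\frac{d^3k}{(2\pi)^3}\,\frac{\xi_{\mathbf k}^2}{(\alpha_{\mathbf k}\xi_{\mathbf k}^2+z|V|^2)^2}$$

converges; its only singularities are inverse-square ones at the Dirac points. Therefore, as $n_{\rm imp}\to0$,

$$\tilde N_f(0)\simeq\frac1\pi\sqrt{I\,n_{\rm imp}}.\tag{3.10}$$

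The square-root law thus extends to zero concentration. In ref. 6 it was cut off by the intrinsic residual DOS.

## §4. Summary and Discussions

We have determined the effect of correlations on a hybridization node without assuming a local self-energy or a weak coupling. For the models (2.1), the real part of the self-energy is inverted relative to the conduction band at every $U$. For $U\ne0$, the $f$-electron Green function grows at most as a power of $\ln(1/|\omega|)$ away from the planes $\cos k_z=0$.

These inequalities revise two conclusions of earlier work:

1. The nodal residual DOS of refs. 6 and 10 is absent for every $U\ne0$.
2. The $\mathbf k$-dependence of the self-energy need not create the semimetallic Fermi surface anticipated in ref. 6. In these models it never does, and any quasiparticles form type-I Dirac points.

The proof uses particle–hole symmetry, conduction hopping only between adjacent layers, and hybridization within a layer. The unhybridized Fermi surface is then planar. The models contain the mechanism of ref. 6, namely a conduction band dispersing along a line on which the hybridization vanishes linearly. They do not include the plane-wave band used there. The Fermi surface observed in CeNiSn [22] must involve ingredients outside this class, such as particle–hole asymmetry, a warped conduction band or a direct $f$–$f$ hopping.

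Inequalities (I) and (II) alone do not exclude an incoherent background away from the nodal lines, or singularities within the planes $\cos k_z=0$. This is why eq. (3.7) requires the hypothesis (3.4), which we have not proved. The exponent 22 results from simple estimates and is unlikely to be optimal. Whether the logarithm can be removed altogether remains open.

## References

1. P. S. Riseborough: Adv. Phys. **49** (2000) 257.
2. K. Ueda, H. Tsunetsugu and M. Sigrist: Phys. Rev. Lett. **68** (1992) 1030.
3. G.-S. Tian: Phys. Rev. B **58** (1998) 7612.
4. T. Takabatake *et al.*: Phys. Rev. B **41** (1990) 9607.
5. Yu. Kagan, K. A. Kikoin and N. V. Prokof'ev: JETP Lett. **57** (1993) 600.
6. H. Ikeda and K. Miyake: J. Phys. Soc. Jpn. **65** (1996) 1769; cond-mat/9605138.
7. J. Moreno and P. Coleman: Phys. Rev. Lett. **84** (2000) 342.
8. H. Weber and M. Vojta: Phys. Rev. B **77** (2008) 125118.
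9. Y. Liu, J. Deng and H. Hu: arXiv:2611.26686.
10. T. Yamada and Y. Ōno: Phys. Rev. B **85** (2012) 165114; arXiv:1204.2656.
11. A. R. Medeiros-Silva, L. O. Lima, M. B. da Silva Neto, F. F. Assaad and N. C. Costa: arXiv:2611.16033.
12. A. Euverte, S. Chiesa, R. T. Scalettar and G. G. Batrouni: arXiv:1310.0372.
13. E. H. Lieb: Phys. Rev. Lett. **73** (1994) 2158.
14. A. Jaffe and F. L. Pedrocchi: Ann. Henri Poincaré **16** (2015) 189.
15. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon: Commun. Math. Phys. **62** (1978) 1.
16. M. Lüscher: Commun. Math. Phys. **54** (1977) 283.
17. D. Burgarth, S. Bose, C. Bruder and V. Giovannetti: Phys. Rev. A **79** (2009) 060305.
18. O. Bratteli and D. W. Robinson: *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997) §6.2.
19. D. R. Wilhelmsen: J. Approx. Theory **11** (1974) 216.
20. A. A. Soluyanov *et al.*: Nature **527** (2015) 495.
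21. S. Schmitt-Rink, K. Miyake and C. M. Varma: Phys. Rev. Lett. **57** (1986) 2575.
22. T. Terashima *et al.*: Phys. Rev. B **66** (2002) 075127.
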